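# 10D Super Yang–Mills, 6D Projective Superspace & Chiral–Nonminimal Superfields

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We construct an off-shell action for ten-dimensional super Yang–Mills theory in 6D, $\mathcal N=(1,0)$ projective superspace. It holds for any compact gauge group on $\mathbb R^{1,5}\times M$, where $M$ is any hyper-Kähler four-manifold carrying any instanton, and it keeps all Kaluza–Klein modes. One polar multiplet serves as the gauge connection along $M$ and couples to the tropical multiplet through a gauged Wess–Zumino–Witten Lagrangian. We reduce the action to 4D, $\mathcal N=1$ superfields to all orders. The result is a chiral–nonminimal (CNM) formulation of the 10D theory, which we show to be dual to that of Marcus, Sagnotti and Siegel. For $M=K3$ every supersymmetry of the background is manifest. In flat space we fix the gauge and derive the propagators.

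## 1 Introduction

Super Yang–Mills (SYM) theory exists up to ten dimensions, whereas hypermultiplets stop at six. A hypermultiplet can nevertheless be part of a higher-dimensional gauge field. The four adjoint scalars of 6D, $\mathcal N=(1,1)$ SYM are what remains of the connection along four extra directions. In this paper we restore those directions while keeping 6D supersymmetry off shell.

Our starting point is the work of Gates, Penati and Tartaglino-Mazzucchelli [1]. They described 6D hypermultiplets by a chiral and a complex linear superfield, coupled them to 6D SYM, and embedded the system in projective superspace [2]. Their tropical action was abelian. They inferred the polar propagator from the 4D results [3] and left the tropical one open.

The non-abelian tropical action has since been obtained and studied in three to five dimensions [4, 5, 6], and 6D projective superspace has been coupled to supergravity [7]. Harmonic superspace has become a standard tool for 6D gauge theories and for their Kaluza–Klein reduction [8]. In all these works spacetime has at most six dimensions.

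Above six dimensions, the standard superfield action is that of Marcus, Sagnotti and Siegel [9] (see also [10]). It keeps four supercharges and $SO(1,3)$ manifest. In flat space one can keep nine supercharges with $SO(1,1)\times Spin(7)$ [11], or twelve with a 4D harmonic superspace [12]. Pure spinors give a Batalin–Vilkovisky action with all sixteen [13]. We do not increase these flat-space numbers. Our aim is to make the 6D super-Poincaré group manifest, since this is the group preserved by a K3 or ALE background, by an instanton, or by five-branes. To our knowledge, no projective or harmonic superspace action with this property has been given above six dimensions.

Our main result is the action (3.7), for which we establish three facts.

1. It is local and gauge invariant, and 6D, $\mathcal N=(1,0)$ super-Poincaré symmetry is realized linearly and off shell.
2. To all orders in the fields it reduces to a new CNM action, (2.14), which is dual to the action of [9]. It therefore describes 10D SYM on $\mathbb R^{1,5}\times M$.
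3. In flat space it can be gauge fixed so that the propagators are (4.9).

The $\mathcal N=(1,1)$ model of [1] is the zero-mode sector of this theory on a torus. The other gauged hypermultiplets of [1] appear as matter localized on $M$.

Several ingredients are borrowed. From [9] we take the idea of treating an extra component of the gauge field as a matter superfield. The Wess–Zumino–Witten (WZW) functional and its transformation law go back to [14]. The two $\zeta$-dependent vector fields we use form the Lax pair of the self-duality equations [15]. The new step is to combine these so that the failure of the WZW Lagrangian to be gauge invariant integrates to zero in projective superspace.

Section 2 gives the chiral and CNM formulations in $\mathcal N=1$ superspace and their duality. Section 3 presents the projective action and reduces it. Section 4 treats gauge fixing and propagators. We end with some remarks, and two appendices contain the superspace identities and the variation of the WZW term.

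## 2 10D SYM in 4D, $\mathcal N=1$ Superfields

We use the conventions of [1, 16], with $\partial=\partial_4-i\partial_5$ and $\Box_6=\Box_4+\partial\bar\partial$. The gauge coupling is set to one. The symbol $\int$ without a measure denotes integration over $\mathbb R^{1,5}\times M$, and boundary terms are dropped.

**The Background.** Let $M$ be a connected hyper-Kähler four-manifold. Choose local unitary frames $e_1,e_2$ of $T^{1,0}M$ for which the bivectors

$$
e_1\wedge e_2\,,\qquad \bar e_1\wedge\bar e_2\,,\qquad e_1\wedge\bar e_1+e_2\wedge\bar e_2 \tag{2.1}
$$

are covariantly constant. In flat space $e_1=\partial_6-i\partial_7$ and $e_2=\partial_8-i\partial_9$. We also write $e_0=\partial$.

We require that on overlaps the frames change only by

$$
e_1\to e^{i\varphi}e_1\,,\qquad e_2\to e^{-i\varphi}e_2\,. \tag{2.2}
$$

This amounts to a smooth splitting $T^{1,0}M=L\oplus L^{-1}$, with no integrability condition. Such a splitting always exists.

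- If $M$ is noncompact, then $H^4(M,\mathbb Z)=0$, so $T^{1,0}M$ has a nowhere vanishing section.
- If $M$ is compact, it is a torus, where the bundle is trivial, or K3. On K3, $SU(2)$ bundles are classified by $c_2$, so we need $c_1(L)^2=-24$. Such a class exists because the K3 lattice contains a hyperbolic plane.

We fix a gauge bundle on $M$ and a reference connection whose curvature annihilates the bivectors (2.1). Thus the reference connection is an instanton, possibly the trivial one. Superfields are sections of the complexified adjoint bundle, and vector fields act on them through this connection.

**The Gauged WZW Lagrangian.** One function is used throughout. For $H=e^V$, two fields $A,\bar A$ and two complex vector fields $X,Y$, define

$$
\mathcal K(H;A,\bar A;X,Y)={\rm Tr}\Big[\bar AHAH^{-1}-\bar A\,(XH)H^{-1}-A\,H^{-1}YH\Big]+\Gamma(V;X,Y)\,, \tag{2.3}
$$

$$
\Gamma(V;X,Y)=\int_0^1\!dt\,{\rm Tr}\big[(XV)\,e^{-tV}Ye^{tV}\big]={\rm Tr}\Big[(XV)\,\frac{e^{-L_V}-1+L_V}{L_V^2}\,(YV)\Big], \tag{2.4}
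$$

where $L_V=[V,\,\cdot\,]$. The term $\Gamma$ is pointwise bilinear in $X$ and $Y$. Since $H^{-1}XH=L_V^{-1}(1-e^{-L_V})XV$, it obeys

$$
\Gamma(V;X,Y)+\Gamma(V;Y,X)={\rm Tr}\big[(H^{-1}XH)(H^{-1}YH)\big]. \tag{2.5}
$$

The fields $A$ and $-\bar A$ are connections along $X$ and $Y$. Transporting them with $H$ gives

$$
\hat A=HAH^{-1}-(XH)H^{-1},\qquad B=H^{-1}YH-H^{-1}\bar AH\,. \tag{2.6}
$$

We call the pair $(X,Y)$ *admissible* if $X\wedge Y$ is covariantly constant and is annihilated by the reference curvature. For such a pair, Appendix B shows that $\delta\int\Gamma=\int{\rm Tr}[(X\Delta)H^{-1}YH]$, where $\Delta=H^{-1}\delta H$. Under $\delta H$ one has $\delta B=Y\Delta+[B,\Delta]$ and $\delta(XH\,H^{-1})=H(X\Delta)H^{-1}$. Hence

$$
\delta\!\int\!\mathcal K=\int{\rm Tr}\Big[B\,X\Delta-A\,Y\Delta+\Delta[B,A]-\delta A\,B+\delta\bar A\,\hat A\Big]. \tag{2.7}
$$

Now consider gauge transformations with arbitrary parameters,

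$$
\delta H=-\bar\lambda H-H\lambda\,,\qquad \delta A=-X\lambda-[A,\lambda]\,,\qquad \delta\bar A=-Y\bar\lambda+[\bar A,\bar\lambda]\,. \tag{2.8}
$$

For the $\lambda$ part, all terms containing $B$ cancel in (2.7). The $\bar\lambda$ part follows from the symmetry $\mathcal K(H;A,\bar A;X,Y)=\mathcal K(H^{-1};-\bar A,-A;Y,X)$. The result is

$$
\delta\!\int\!\mathcal K=\int{\rm Tr}\big[A\,Y\lambda+\bar A\,X\bar\lambda\big]. \tag{2.9}
$$

**Chiral Formulation.** Let $v$ be a real superfield and let $\Phi_0,\Phi_1,\Phi_2$ be chiral connections along $e_0,e_1,e_2$. Set $G=e^v$ and $w_\alpha=\bar D^2(G^{-1}D_\alpha G)$, so that the usual field strength is $W_\alpha=iw_\alpha$. The 6D vector multiplet action, integrated over $M$, is

$$
S_6=\int\Big\{-\tfrac12\int d^2\theta\,{\rm Tr}\,w^\alpha w_\alpha+\int d^4\theta\,\mathcal K(G;\Phi_0,\bar\Phi_0;\partial,\bar\partial)\Big\}. \tag{2.10}
$$

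This is the action used in [1], whose chiral connection is $\Omega=i\Phi_0$. The 10D action is

$$
S_{C}=S_6+\int\Big\{\int d^4\theta\sum_{i=1,2}\mathcal K(G;\Phi_i,\bar\Phi_i;e_i,\bar e_i)+\Big(\int d^2\theta\,\mathcal W+{\rm h.c.}\Big)\Big\}, \tag{2.11}
$$

$$
\mathcal W={\rm Tr}\big[\Phi_1e_2\Phi_0+\Phi_2F_{01}\big],\qquad F_{01}=\partial\Phi_1-e_1\Phi_0+[\Phi_0,\Phi_1]\,. \tag{2.12}
$$

In flat space $\mathcal W$ equals $\frac12\epsilon^{ijk}{\rm Tr}(\Phi_ie_j\Phi_k+\frac23\Phi_i\Phi_j\Phi_k)$ up to a total derivative. Then (2.11) is the action of [9], which reduces in components to 10D SYM [9, 10].

On curved $M$, (2.11) is the same theory minimally coupled to the metric (compare [17]). After $\Phi_2\partial\Phi_1$ is antisymmetrized by parts, the frame enters only through the parallel tensors $e_1\otimes\bar e_1+e_2\otimes\bar e_2$ and $e_1\wedge e_2$. So $L$ drops out, and $\Phi_i$ is a $(1,0)$-form on the Calabi–Yau threefold $\mathbb C\times M$. The Lagrangian contains only first internal derivatives, so its component form in Wess–Zumino gauge is the covariantization of the flat one. The parallel spinor identifies the fermionic forms with spinors.

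Eliminating the auxiliary fields produces the squares of $F^{2,0}$ and of the trace of $F^{1,1}$. These add up to the internal Yang–Mills density plus a multiple of $\omega\wedge{\rm Tr}\,F\wedge F$, where $\omega$ is the Kähler form. Discarding that term is the only step that interchanges two internal derivatives. It remains valid on $\mathbb C\times M$, because $d\omega=0$ makes the term topological.

**CNM Formulation.** We now trade $\Phi_2$ for a nonminimal superfield $\Sigma$, which transforms as a connection along $\bar e_2$. Its constraint, of the type introduced in [18], is

$$
\bar D^2\Sigma=F_{01}\,. \tag{2.13}
$$

When $e_1\Phi_0=0$ this is the 6D constraint of [1]. The action is

$$
\begin{aligned}
S_{CNM}=S_6&+\int\!\!\int d^4\theta\,\Big[\mathcal K(G;\Phi_1,\bar\Phi_1;e_1,\bar e_1)-\mathcal K(G;\Sigma,\bar\Sigma;\bar e_2,e_2)\Big]\\
&+\Big(\int\!\!\int d^2\theta\,{\rm Tr}\,\Phi_1e_2\Phi_0+{\rm h.c.}\Big).
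\end{aligned} \tag{2.14}
$$

To show that (2.14) is dual to (2.11), relax the constraint and add $-\int\!\int d^4\theta\,{\rm Tr}\,Z(\bar D^2\Sigma-F_{01})+{\rm h.c.}$, with $Z$ unconstrained. Varying $Z$ gives back (2.13).

Alternatively, put $\Phi_2=\bar D^2Z$. The added term becomes $-{\rm Tr}\,\Phi_2\Sigma$ under $d^4\theta$, plus the superpotential ${\rm Tr}\,\Phi_2F_{01}$, which completes $\mathcal W$. The field $\Sigma$ is now algebraic, with solution

$$
\Sigma=G^{-1}\bar e_2G-G^{-1}\bar\Phi_2G\,. \tag{2.15}
$$

At this value,

$$
\begin{aligned}
&-\mathcal K(G;\Sigma,\bar\Sigma;\bar e_2,e_2)-{\rm Tr}\big(\Phi_2\Sigma+\bar\Phi_2\bar\Sigma\big)\\
&\qquad={\rm Tr}\big[(G^{-1}\bar e_2G-G^{-1}\bar\Phi_2G)(G^{-1}e_2G-\Phi_2)\big]-\Gamma(v;\bar e_2,e_2)\,.
\end{aligned} \tag{2.16}
$$

By (2.5), the right side is $\mathcal K(G;\Phi_2,\bar\Phi_2;e_2,\bar e_2)$. We thus recover (2.11) exactly, WZW terms included.

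## 3 The 10D Action in Projective Superspace

Let $Q_\alpha,\bar Q_{\dot\alpha}$ be the second set of spinor derivatives of 6D, $\mathcal N=(1,0)$ superspace. Their algebra is recalled in Appendix A. Projective superfields are Laurent series $X=\sum X_n\zeta^n$ annihilated by

$$
\nabla_\alpha=\zeta D_\alpha-Q_\alpha\,,\qquad \bar\nabla_{\dot\alpha}=\bar D_{\dot\alpha}+\zeta\bar Q_{\dot\alpha}\,. \tag{3.1}
$$

We let them depend also on a point of $M$, on which supersymmetry does not act. We write $\nabla^4=\nabla^2\bar\nabla^2$ and $\breve X=\sum(-1)^n\bar X_{-n}\zeta^n$.

Let $\mathcal P_+$ be the space of arctic superfields ($n\ge0$) and $\mathcal P_-$ that of antarctic ones ($n\le0$). The $\mathcal N=1$ components of a tropical superfield are unconstrained. Those of an arctic one obey only [1]

$$
\bar D_{\dot\alpha}X_0=0\,,\qquad \bar D^2X_1=\partial X_0\,. \tag{3.2}
$$

For projective $\mathcal L$, the functional

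$$
[\![\mathcal L]\!]=\int\!\!\int d^4\theta\oint\frac{d\zeta}{2\pi i\zeta}\,\mathcal L \tag{3.3}
$$

is invariant under the 6D super-Poincaré group (Appendix A). If $\zeta\mathcal L$ is arctic, (3.2) gives $\bar D^2\mathcal L_0=\partial\mathcal L_{-1}$, a total derivative. Together with the conjugate statement, this gives

$$
[\![\mathcal L]\!]=0\qquad\text{for }\ \mathcal L\in\zeta^{-1}\mathcal P_+\ \text{ or }\ \mathcal L\in\zeta\,\mathcal P_-\,. \tag{3.4}
$$

**The Action.** The fields are a real tropical superfield $V$ and an arctic superfield $\Upsilon$. Following [2, 6], factorize

$$
H=e^V=\breve h\,G\,h\,,\qquad h=1+\zeta u+O(\zeta^2)\,,\qquad \breve h=1-\zeta^{-1}\bar u+O(\zeta^{-2})\,, \tag{3.5}
$$

with $G=e^v$ independent of $\zeta$. We work with formal power series in $V$. At each order one separates the positive, zero and negative powers of $\zeta$, so the factorization exists, is unique and is local. The factors are not projective.

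Introduce the conjugate vector fields

$$
E=e_1+\zeta\bar e_2\,,\qquad \breve E=\bar e_1-\zeta^{-1}e_2\,. \tag{3.6}
$$

Their wedge product is

$$
E\wedge\breve E=-\zeta^{-1}e_1\wedge e_2+(e_1\wedge\bar e_1+e_2\wedge\bar e_2)-\zeta\,\bar e_1\wedge\bar e_2\,.
$$

Hence $(E,\breve E)$ is admissible for every $\zeta$. This is where the hyper-Kähler and instanton conditions are used. Under (2.2), $E$ is multiplied by $e^{i\varphi}$, and we give $\Upsilon$ the same phase.

The action is

$$
\boxed{
\begin{aligned}
S&=S_V+S_\Upsilon\,,\\
S_V&=-\int\!\!\int d^8\theta\oint\frac{d\zeta}{2\pi i}\int_0^1\!dt\;{\rm Tr}\big[V\,h_t^{-1}\partial_\zeta h_t\big]\,,\\
S_\Upsilon&=\big[\!\big[\,\mathcal K(e^V;\Upsilon,\breve\Upsilon;E,\breve E)\,\big]\!\big]\,,
\end{aligned}} \tag{3.7}
$$

where $h_t$ is the factor $h$ of $e^{tV}$. The Lagrangian of $S_\Upsilon$ is real, projective and globally defined on $M$. The term $S_V$ is an integral over the full superspace. So the 6D super-Poincaré symmetry is manifest.

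The gauge transformations have an arctic parameter $\Lambda$:

$$
e^V\to e^{-\breve\Lambda}e^Ve^{-\Lambda}\,,\qquad E+\Upsilon\to e^{\Lambda}(E+\Upsilon)e^{-\Lambda}\,. \tag{3.8}
$$

The second rule preserves the arctic condition because $E$ is polynomial in $\zeta$. One polar multiplet suffices for all four directions of $M$, since its conjugate supplies the connection along $\breve E$.

**Tropical Multiplet.** The term $S_V$ is the known non-abelian tropical action, written as the integral of the variation found in [5]. We need its exact $\mathcal N=1$ form in six dimensions, and we now show that

$$
S_V=S_6\quad\text{with}\quad\Phi_0=\bar D^2u\,.
$$

The method follows the 4D treatment in [5, 6].

Since $H$ is projective, $h\nabla h^{-1}=(\breve hG)^{-1}\nabla(\breve hG)$ as operators, and likewise for $\bar\nabla$. The left side has no negative powers of $\zeta$, and the right side has none above the first. Therefore

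$$
\mathbb D_\alpha\equiv h\nabla_\alpha h^{-1}=\zeta\mathcal D_\alpha-\mathcal Q_\alpha\,,\qquad \bar{\mathbb D}_{\dot\alpha}\equiv h\bar\nabla_{\dot\alpha}h^{-1}=\bar D_{\dot\alpha}+\zeta\bar{\mathcal Q}_{\dot\alpha}\,.
$$

Reading off coefficients gives

$$
\mathcal D_\alpha=G^{-1}D_\alpha G\,,\qquad \mathcal Q_\alpha=G^{-1}\big(Q_\alpha+(D_\alpha\bar u)\big)G\,,\qquad \bar{\mathcal Q}_{\dot\alpha}=\bar Q_{\dot\alpha}-(\bar D_{\dot\alpha}u)\,. \tag{3.9}
$$

The operators $\mathbb D,\bar{\mathbb D}$ anticommute for every $\zeta$. So the only nonzero anticommutators are $\{\mathcal Q_\alpha,\bar{\mathcal Q}_{\dot\alpha}\}=\{\mathcal D_\alpha,\bar D_{\dot\alpha}\}$ and

$$
\begin{aligned}
\{\bar{\mathcal Q}^{\dot\alpha},\bar D_{\dot\beta}\}&=\delta^{\dot\alpha}_{\dot\beta}\,\mathcal D_z\,,&\quad \mathcal D_z&=\partial+\Phi_0\,,\\
\{\mathcal Q^\alpha,\mathcal D_\beta\}&=\delta^\alpha_\beta\,\mathcal D_{\bar z}\,,&\quad \mathcal D_{\bar z}&=G^{-1}(\bar\partial-\bar\Phi_0)G=\bar\partial+B_0\,.
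\end{aligned} \tag{3.10}
$$

Here $B_0$, and $\hat\Phi_0$ below, are the quantities (2.6) for the arguments $(G;\Phi_0,\bar\Phi_0;\partial,\bar\partial)$.

Define the projective superfield

$$
\mathbb F=-\zeta^{-1}\nabla^4\big(h^{-1}\partial_\zeta h\big). \tag{3.11}
$$

For an even operator $O$, write ${\rm ad}^2_{\mathbb D}O=\frac12\{\mathbb D^\alpha,[\mathbb D_\alpha,O]\}$. Equation (3.10) gives ${\rm ad}^2_{\bar{\mathbb D}}\partial_\zeta=\mathcal D_z$ and ${\rm ad}^2_{\mathbb D}\partial_\zeta=\mathcal D_{\bar z}$. In the same way ${\rm ad}^2_{\bar\nabla}\partial_\zeta=\partial$, which commutes with $\nabla$. We may therefore replace the function $h^{-1}\partial_\zeta h$ in (3.11) by the operator $h^{-1}\circ\partial_\zeta\circ h$. Conjugating with $h$ then yields

$$
-\zeta\,h\mathbb Fh^{-1}={\rm ad}^2_{\mathbb D}\,{\rm ad}^2_{\bar{\mathbb D}}\,\partial_\zeta={\rm ad}^2_{\mathbb D}\mathcal D_z={\rm ad}^2_{\bar{\mathbb D}}\mathcal D_{\bar z}\,. \tag{3.12}
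$$

This is a quadratic polynomial in $\zeta$. The last form gives its constant term, and the previous form gives the other two. For the linear term we use the Jacobi identities

$$
[\mathcal Q_\alpha,\mathcal D_z]=\tfrac12[\bar D^{\dot\alpha},\{\bar D_{\dot\alpha},\mathcal D_\alpha\}]=w_\alpha\,,\qquad
\{\mathcal Q^\alpha,[\mathcal D_\alpha,\mathcal D_z]\}=2[\mathcal D_{\bar z},\mathcal D_z]+\{\mathcal D^\alpha,w_\alpha\}\,.
$$

We obtain

$$
h\mathbb Fh^{-1}=-\zeta^{-1}\bar D^2B_0+\Big(\{\mathcal D^\alpha,w_\alpha\}+[\mathcal D_{\bar z},\mathcal D_z]\Big)-\zeta\,G^{-1}(D^2\hat\Phi_0)G\,. \tag{3.13}
$$

Next we vary (2.10). We use (2.7) and $\delta w_\alpha=\bar D^2[\mathcal D_\alpha,G^{-1}\delta G]$, and integrate by parts:

$$
\delta S_6=\int\!\!\int d^4\theta\,{\rm Tr}\Big[G^{-1}\delta G\,\Big(\{\mathcal D^\alpha,w_\alpha\}+[\mathcal D_{\bar z},\mathcal D_z]\Big)-\delta u\,\bar D^2B_0+\delta\bar u\,D^2\hat\Phi_0\Big]. \tag{3.14}
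$$

On the other hand, (3.5) gives

$$
hH^{-1}\delta H\,h^{-1}=\dots-\zeta^{-1}G^{-1}\delta\bar u\,G+G^{-1}\delta G+\zeta\,\delta u+\dots
$$

The $\zeta^0$ term of its trace with (3.13) is the integrand of (3.14). Thus, for any projective variation,

$$
\delta S_6=\big[\!\big[{\rm Tr}\,H^{-1}\delta H\;\mathbb F\big]\!\big]=-\int\!\!\int d^8\theta\oint\frac{d\zeta}{2\pi i}\,{\rm Tr}\big[H^{-1}\delta H\;h^{-1}\partial_\zeta h\big], \tag{3.15}
$$

where the second step uses (A.2). Integrating (3.15) along $H=e^{tV}$ proves $S_V=S_6$.

**Gauge Invariance.** By (3.13), $\mathbb F\in\zeta^{-1}\mathcal P_+$ and $H\mathbb FH^{-1}\in\zeta\mathcal P_-$. Under (3.8), equations (3.15) and (2.9) give

$$
\delta S_V=-\big[\!\big[{\rm Tr}\big(\Lambda\mathbb F+\breve\Lambda H\mathbb FH^{-1}\big)\big]\!\big],\qquad
\delta S_\Upsilon=\big[\!\big[{\rm Tr}\big(\Upsilon\,\breve E\Lambda+\breve\Upsilon\,E\breve\Lambda\big)\big]\!\big]. \tag{3.16}
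$$

Since $\breve E$ has only a simple pole, $\breve E\Lambda\in\zeta^{-1}\mathcal P_+$, and similarly $E\breve\Lambda\in\zeta\mathcal P_-$. All four terms therefore vanish by (3.4). So $S_V$ and $S_\Upsilon$ are separately gauge invariant.

**Polar Multiplet.** To reduce $S_\Upsilon$, we remove $h$ and $\breve h$ from $H$ by a transformation of the form (2.8). Its parameter is not projective, so (2.9) leaves a remainder. That remainder will be the superpotential of (2.14).

Define new $\mathcal N=1$ variables by

$$
\Upsilon^h=h\Upsilon h^{-1}-(Eh)h^{-1}=\Phi_1+\zeta\Sigma+\sum_{n\ge2}\zeta^nY_n\,. \tag{3.17}
$$

The first two are

$$
\Phi_1=\Upsilon_0\,,\qquad \Sigma=\Upsilon_1-e_1u-[\Upsilon_0,u]\,.
$$

This change of variables is triangular, hence invertible. The constraints (3.2) say exactly that $\Phi_1$ is chiral and that

$$
\bar D^2\Sigma=\partial\Phi_1-e_1\Phi_0+[\Phi_0,\Phi_1]\,,
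$$

which is (2.13). The $Y_n$ are unconstrained.

Follow the flow (2.8) for unit time with $\lambda=\log h=\zeta u+O(\zeta^2)$. It takes $(H,\Upsilon)$ to $(Hh^{-1},\Upsilon^h)$. Along the flow the $\zeta^0$ component of $\Upsilon$ stays equal to $\Phi_1$, and $\breve E\lambda=-e_2u+O(\zeta)$. By (2.9), the integral (3.3) of $\mathcal K$ changes at the constant rate $-\int\!\int d^4\theta\,{\rm Tr}\,\Phi_1e_2u$. The conjugate flow removes $\breve h$ in the same way. Therefore

$$
S_\Upsilon=\big[\!\big[\mathcal K(G;\Upsilon^h,\breve\Upsilon^h;E,\breve E)\big]\!\big]+\Big(\int\!\!\int d^4\theta\,{\rm Tr}\,\Phi_1e_2u+{\rm h.c.}\Big). \tag{3.18}
$$

As $\Phi_1$ is chiral, the last term equals $\int\!\int d^2\theta\,{\rm Tr}\,\Phi_1e_2\Phi_0+{\rm h.c.}$

In the first term $G$ is independent of $\zeta$, so the contour integral can be read off from (2.3):

$$
\begin{aligned}
\oint\frac{d\zeta}{2\pi i\zeta}\,\mathcal K(G;\Upsilon^h,\breve\Upsilon^h;E,\breve E)={}&\mathcal K(G;\Phi_1,\bar\Phi_1;e_1,\bar e_1)-\mathcal K(G;\Sigma,\bar\Sigma;\bar e_2,e_2)\\
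&+\sum_{n\ge2}(-1)^n\,{\rm Tr}\,\bar Y_nGY_nG^{-1}.
\end{aligned} \tag{3.19}
$$

The $Y_n$ are auxiliary and vanish by their field equations. The components of $V$ are in one-to-one correspondence with $v$, $u$ and the higher coefficients of $\log h$, all unconstrained. The higher coefficients have dropped out, and $u$ occurs only through $\Phi_0$. What remains is

$$
S=S_{CNM}\,.
$$

Together with the duality of Section 2, this proves that (3.7) describes 10D SYM on $\mathbb R^{1,5}\times M$.

**Six-Dimensional Matter.** Let $\Xi$ be a 6D arctic superfield in any unitary representation, located at a point $y\in M$. The coupling

$$
\int d^6x\,d^4\theta\oint\frac{d\zeta}{2\pi i\zeta}\;\breve\Xi\,e^{V(y)}\,\Xi \tag{3.20}
$$

is invariant under (3.8) with $\Xi\to e^{\Lambda(y)}\Xi$, and it preserves all the manifest symmetries. Write $h\Xi=\phi+\zeta\sigma+\dots$ and eliminate the higher terms. One finds the Lagrangian $\bar\phi G\phi-\bar\sigma G\sigma$ with the constraint $\bar D^2\sigma=(\partial+\Phi_0)\phi$. This is the gauged CNM hypermultiplet of [1], now coupled off shell to a ten-dimensional gauge field.

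## 4 Quantization of the 10D Multiplets

In this section spacetime is flat and the bundle is trivial. We set

$$
\Box=\Box_6+e_1\bar e_1+e_2\bar e_2\,,\qquad (X,Y)=[\![{\rm Tr}\,XY]\!]\,,
$$

and treat $\Box_6$ as invertible, as is usual for superspace projectors. The corresponding 4D constructions are in [3].

**Projectors.** Every projective $X$ satisfies (Appendix A)

$$
\nabla^4\partial_\zeta X=0\,,\qquad \nabla^4\partial_\zeta^2X=2\Box_6X\,. \tag{4.1}
$$

With subscripts denoting truncations of the Laurent series, define

$$
\Pi_+X=\frac{\nabla^4\partial_\zeta^2X_{\ge2}}{2\Box_6}\,,\qquad \Pi_-X=\frac{\nabla^4\partial_\zeta^2(\zeta X_{\le-2})}{2\zeta\,\Box_6}\,,\qquad \Pi_0=1-\Pi_+-\Pi_-\,. \tag{4.2}
$$

The operator $\nabla^4$ is a polynomial of degree four in $\zeta$. Hence $\Pi_+X$ is arctic, and $\Pi_+$ annihilates $\zeta\mathcal P_-$. By (4.1),

$$
(1-\Pi_+)X=(2\Box_6)^{-1}\nabla^4\partial_\zeta^2X_{\le1}\,.
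$$

This lies in $\zeta\mathcal P_-$, and it vanishes for arctic $X$. So $\Pi_+$ projects onto $\mathcal P_+$ along $\zeta\mathcal P_-$.

The same argument shows that $\Pi_-$ projects onto $\mathcal P_-$ along $\zeta^{-1}\mathcal P_+$. Then $\Pi_0$ projects onto the $O(2)$ multiplets, which contain only the powers $-1,0,1$. Comparing images and kernels, and using (3.4) for the transposes, we find

$$
\zeta(\Pi_++\Pi_0)\zeta^{-1}=\Pi_+\,,\qquad \Pi_\pm^T=\Pi_\mp\,,\qquad \Pi_0^T=\Pi_0\,. \tag{4.3}
$$

**The Quadratic Action.** At linear order $\mathbb F=-\zeta^{-1}\nabla^4\partial_\zeta V_{\ge1}$. This vanishes for antarctic $V$, and by (4.1) also for arctic $V$. For an $O(2)$ multiplet it equals $-\frac12\zeta^{-1}\nabla^4\partial_\zeta^2(\zeta V)=-\Box_6V$. Thus $\mathbb F=-\Box_6\Pi_0V$ at this order, and

$$
S^{(2)}=-\tfrac12(V,\Box_6\Pi_0V)+(\breve\Upsilon,\Upsilon)-(\breve\Upsilon,EV)-(\Upsilon,\breve EV)+\tfrac12(EV,\breve EV)\,. \tag{4.4}
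$$

The linearized gauge transformations are $\delta V=-\Lambda-\breve\Lambda$ and $\delta\Upsilon=-E\Lambda$. They leave invariant

$$
T=\Pi_0V\,,\qquad \Upsilon'=\Upsilon-\Pi_+EV\,.
$$

The last four terms of (4.4) equal $(\breve\Upsilon',\Upsilon')+R(V)$, where

$$
R(V)=\tfrac12(EV,\breve EV)-(\breve EV,\Pi_+EV)\,.
$$

Gauge invariance implies $R(V)=R(T)$. Now $\Pi_+ET=\zeta\bar e_2T$, and by (3.4) $\zeta^{\pm1}T$ is orthogonal to every $O(2)$ multiplet. Hence

$$
R(T)=\tfrac12(e_1T,\bar e_1T)-\tfrac12(\bar e_2T,e_2T)+(e_2T,\bar e_2T)=-\tfrac12\big(T,(e_1\bar e_1+e_2\bar e_2)T\big).
$$

The ten-dimensional wave operator therefore appears:

$$
S^{(2)}=-\tfrac12(T,\Box\,T)+(\breve\Upsilon',\Upsilon')\,. \tag{4.5}
$$

**Gauge Fixing.** We choose the arctic gauge function and gauge-fixing term

$$
f=\Box\,\Pi_+V+\bar e_1\Upsilon'\,,\qquad S_{GF}=-\big(\breve f,(\Box-e_1\bar e_1)^{-1}f\big). \tag{4.6}
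$$

At linear order $\delta f=-\Box\Lambda$, so the gauge is completely fixed. With arctic ghosts $b,c$, the Faddeev–Popov action is

$$
S_{FP}=(\breve b,sf)+{\rm h.c.}\,,\qquad s\,e^V=-\breve c\,e^V-e^Vc\,,\qquad s\Upsilon=-Ec-[\Upsilon,c]\,.
$$

Its quadratic part is $-(\breve b,\Box c)+{\rm h.c.}$

**Propagators.** We use the weight $e^S$ and regard $\langle XY\rangle$ as the operator $J\mapsto\langle X\,(Y,J)\rangle$. Then $\langle(aX)(bY)\rangle=a\langle XY\rangle b^T$, with $e_i^T=-e_i$ and $\zeta^T=\zeta$. The gauge-fixed action is diagonal in $T,\Upsilon',f$, so

$$
\langle TT\rangle=\frac{\Pi_0}{\Box}\,,\qquad\langle\Upsilon'\breve\Upsilon'\rangle=-\Pi_+\,,\qquad\langle f\breve f\rangle=(\Box-e_1\bar e_1)\Pi_+\,. \tag{4.7}
$$

The original fields are recovered from

$$
\Pi_+V=\frac{f-\bar e_1\Upsilon'}{\Box}\,,\qquad \Upsilon=\Upsilon'+\zeta\bar e_2T+E\,\Pi_+V\,.
$$

These give

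$$
\langle(\Pi_+V)(\Pi_-V)\rangle=\frac{\Pi_+}{\Box}\,,\qquad\langle\Upsilon'(\Pi_-V)\rangle=-\frac{e_1\Pi_+}{\Box}\,,\qquad\langle(\Pi_+V)\breve\Upsilon'\rangle=\frac{\bar e_1\Pi_+}{\Box}\,. \tag{4.8}
$$

For the polar propagator we then have

$$
\begin{aligned}
\langle\Upsilon\breve\Upsilon\rangle&=-\Pi_++\Box^{-1}\Big[e_1\Pi_+\breve E+\bar e_1E\Pi_+-E\Pi_+\breve E+e_2\bar e_2\,\zeta\Pi_0\zeta^{-1}\Big]\\
&=-\Pi_++\Box^{-1}\Big[e_1\bar e_1\Pi_++e_2\bar e_2\,\zeta(\Pi_++\Pi_0)\zeta^{-1}\Big].
\end{aligned}
$$

Similarly $\langle\Upsilon V\rangle=\Box^{-1}\bar e_2\,\zeta(\Pi_++\Pi_0)$, while only $T$ contributes to $\langle\Upsilon\Upsilon\rangle$. Using (4.3), we arrive at

$$
\langle VV\rangle=\frac1\Box\,,\qquad\langle\Upsilon\breve\Upsilon\rangle=-\frac{\Box_6\Pi_+}{\Box}\,,\qquad\langle\Upsilon V\rangle=\frac{\bar e_2\,\Pi_+\zeta}{\Box}\,,\qquad\langle\Upsilon\Upsilon\rangle=-\frac{\bar e_2^{\,2}\,\zeta\Pi_0\zeta}{\Box}\,, \tag{4.9}
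$$

together with their conjugates. The last two vanish for fields independent of $x^8,x^9$, that is, in eight or fewer dimensions.

The kernels follow from (A.2) and from Cauchy's formula for $\partial_\zeta^2X_{\ge2}$. With $\delta=\delta^8(\theta-\theta')\,\delta^{10}(x-x')$, and with group indices suppressed,

$$
\langle V(\zeta)V(\zeta')\rangle=\sum_{n\in\mathbb Z}\Big(\frac{\zeta}{\zeta'}\Big)^n\,\frac{\nabla^4(\zeta)}{\zeta^2\,\Box}\,\delta\,,\qquad
\langle\Upsilon(\zeta)\breve\Upsilon(\zeta')\rangle=\frac{\nabla^4(\zeta)\nabla^4(\zeta')}{\zeta'(\zeta-\zeta')^3\,\Box}\,\delta\,. \tag{4.10}
$$

The second kernel is expanded for $|\zeta|<|\zeta'|$. On reduction to six dimensions it becomes the expression anticipated in [1], with $\zeta'$ the antarctic argument. The first becomes the 6D tropical propagator that was left open there.

## 5 Conclusions and Outlooks

We have extended the CNM and projective descriptions of 6D supersymmetric gauge theory to the full ten-dimensional SYM theory. The construction applies to every hyper-Kähler four-manifold and every instanton bundle on it. It realizes the 6D super-Poincaré group off shell on all Kaluza–Klein modes, and it admits hypermultiplets localized on $M$.

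The result has some limitations. As with any polar multiplet, there are infinitely many auxiliary fields. In flat space the other eight supersymmetries, and the Lorentz transformations mixing $\mathbb R^{1,5}$ with $M$, are not manifest. The off-shell action depends on the splitting $L$, although the dual action (2.11) does not.

The equivalence with 10D SYM that we have proved is classical, and we have not computed loops. The gauge fixing contains $1/\Box_6$, much as that of [9] contains $1/\Box_4$. One would like to see these poles cancel in gauge-invariant quantities. It would also be interesting to obtain the ten-dimensional gauge anomaly from (4.9), and to write its Green–Schwarz counterterm in projective superspace.

## Appendix A: 6D Projective Superspace Identities

The nonzero anticommutators are those of [1]:

$$
\{D_\alpha,\bar D_{\dot\alpha}\}=\{Q_\alpha,\bar Q_{\dot\alpha}\}=i\partial_{\alpha\dot\alpha}\,,\qquad\{Q^\alpha,D_\beta\}=\delta^\alpha_\beta\,\bar\partial\,,\qquad\{\bar Q^{\dot\alpha},\bar D_{\dot\beta}\}=\delta^{\dot\alpha}_{\dot\beta}\,\partial\,. \tag{A.1}
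$$

We use $D^2=\frac12D^\alpha D_\alpha=-\frac12D_\alpha D^\alpha$. On antichiral superfields $D^2\bar D^2=\Box_4$.

Write $Q=\zeta D-\nabla$ and $\bar Q=\zeta^{-1}(\bar\nabla-\bar D)$. Terms containing $D$ or $\bar D$ are total derivatives under $d^4\theta$. Hence, for any superfield $Z$,

$$
\int\!\!\int d^8\theta\,Z=\int\!\!\int d^4\theta\;\zeta^{-2}\nabla^4Z\,. \tag{A.2}
$$

For projective $\mathcal L$ we have $Q\mathcal L=\zeta D\mathcal L$ and $\bar Q\mathcal L=-\zeta^{-1}\bar D\mathcal L$. The second supersymmetry therefore changes the integrand of (3.3) by a total derivative. Moreover, $D^2\bar D^2\mathcal L=\zeta^2D^2\bar Q^2\mathcal L$ up to a total derivative. The four anticommuting operators $(D_\alpha,\bar Q_{\dot\alpha})$ form a 6D Weyl spinor, so $D^2\bar Q^2$ is a Lorentz scalar. This proves the invariance of (3.3).

To prove (4.1), differentiate $\nabla X=\bar\nabla X=0$ with respect to $\zeta$:

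$$
\nabla_\alpha\partial_\zeta X=-D_\alpha X\,,\qquad\bar\nabla_{\dot\alpha}\partial_\zeta X=-\bar Q_{\dot\alpha}X\,,\qquad\bar\nabla_{\dot\alpha}\partial^2_\zeta X=-2\bar Q_{\dot\alpha}\partial_\zeta X\,.
$$

With (A.1), these give

$$
\nabla^2\partial_\zeta X=\bar\partial X\,,\qquad\bar\nabla^2\partial_\zeta^2X=2\,\partial\,\partial_\zeta X+2\bar Q^2X\,. \tag{A.3}
$$

The first relation implies $\nabla^4\partial_\zeta X=0$. Since $\{\nabla_\alpha,\bar Q_{\dot\alpha}\}=-i\partial_{\alpha\dot\alpha}$ and $\nabla X=0$, we also have $\nabla^2\bar Q^2X=\Box_4X$. Applying $\nabla^2$ to the second relation then gives $2(\partial\bar\partial+\Box_4)X$, as claimed.

## Appendix B: Variation of the WZW Term

Put $J=H^{-1}YH$, and consider the one-form on field space

$$
\alpha(\delta)=\int{\rm Tr}\big[(X\Delta)\,J\big],\qquad \Delta=H^{-1}\delta H\,.
$$

For two commuting variations,

$$
\delta_1\Delta_2-\delta_2\Delta_1=-[\Delta_1,\Delta_2]\,,\qquad \delta_aJ=Y\Delta_a+[J,\Delta_a]\,.
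$$

In $\delta_1\alpha(\delta_2)-\delta_2\alpha(\delta_1)$ the terms containing $J$ cancel by cyclicity of the trace. Let $\beta^{mn}=X^mY^n-X^nY^m$, and let $\mathsf D_m$ be the reference and Levi-Civita connection, with gauge curvature $\mathsf F_{mn}$. What is left is

$$
\int\beta^{mn}\,{\rm Tr}\big[\mathsf D_m\Delta_2\,\mathsf D_n\Delta_1\big]=-\int{\rm Tr}\,\Delta_2\Big((\mathsf D_m\beta^{mn})\,\mathsf D_n\Delta_1+\tfrac12\beta^{mn}[\mathsf F_{mn},\Delta_1]\Big). \tag{B.1}
$$

Both terms vanish for an admissible pair, so $\alpha$ is closed. It is therefore the variation of its own integral along the path $e^{tV}$. That integral is $\int\Gamma(V;X,Y)$, by (2.4).
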